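\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tRic}{\widetilde{\mathrm{Ric}}}
\newcommand{\tK}{\tilde{\mathrm{K}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{The number of ends of stable constant mean curvature hypersurfaces in nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete noncompact weakly stable hypersurface of dimension $n\le 7$ with nonzero constant mean curvature, in a manifold of bounded geometry and nonnegative sectional curvature, has only one end. This was known for $n\le6$. We also prove that the statement is false in all large dimensions: there are metrics on $\Sp^{n+1}$, with sectional curvature as close to $1$ as we wish, which admit complete strongly stable constant mean curvature hypersurfaces with infinitely many ends.
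\end{abstract}

\section*{0 Introduction}

A complete stable minimal hypersurface of $\R^{n+1}$, $n\ge3$, is connected at infinity. This theorem of Cao, Shen and Zhu \cite{csz} holds in every dimension, and its proof combines harmonic functions with an inequality of Schoen and Yau \cite{sy}. For hypersurfaces of constant normalized mean curvature $H$ (CMC $H$-hypersurfaces) the Gauss equation has an additional term, and the method leads to restrictions.

Let $N^{n+1}$ have bounded geometry and sectional curvature $\tK\ge0$. Cheng, Cheung and Zhou \cite{ccz} proved that a complete noncompact weakly stable CMC $H$-hypersurface of $N$ has one end if $n=5$ and $H\ne0$. For $n\ge6$ they assumed that, for some $\tau>0$,
\[
\tK\ge\tau,\quad H^2\le\frac{4(2n-1)\tau}{n^2(n-5)},\qquad\text{or}\qquad \tRic\ge\tau,\quad H^2\le\frac{4\tau}{n^2(n-5)}.
\]
The method was later carried to $n=6$, see Fu and Li \cite{fl}, and it has stopped there, as recalled in \cite{gmm}.

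In space forms more is known through nonexistence theorems, whose proofs use the constancy of the ambient curvature. Complete CMC hypersurfaces of finite index with $H\neq0$ are compact in $\Sp^{n+1}$ for $n\le6$ (Wang \cite{w}) and in $\R^{n+1}$ for $n\le11$ (Nelli and Pontuale \cite{np}). In hyperbolic space, Gaia, Mazzeo and Miranda \cite{gmm} found stable examples with infinitely many ends and $H$ close to $1$.

Our first result reaches dimension seven under the sole curvature assumption $\tK\ge0$.

\begin{thm}[Th.~\ref{one}]\label{A}
Let $N^{n+1}$, $n\ge3$, be complete, with bounded geometry and $\tK\ge0$. A complete noncompact two-sided weakly stable CMC $H$-hypersurface immersed in $N$ has only one end in each of the following cases:

(1) $n\le7$ and $H\ne0$;

(2) $\tK\ge\tau>0$ and $n^2(n^2-8n+8)H^2<16(n-1)^2\tau$;

(3) $\tRic\ge\tau>0$ and $n^2(n^2-8n+8)H^2<8(n-1)\tau$.
\end{thm}

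Cases (2) and (3) more than double the ranges of $H^2$ in \cite{ccz}. They come from the refined Bochner argument of Li and Wang \cite{lw}, used in the spirit of \cite{fl}. The new point is the case $n=7$, where that argument fails.

One would like to have (1) in every dimension, as for minimal hypersurfaces of Euclidean space. Our main theorem shows that this is false, even under arbitrarily strong pinching.

\begin{thm}[Th.~\ref{many}]\label{B}
There is $H_0>0$ with the following property. Given $H\ge H_0$ and $\varepsilon>0$, for every sufficiently large $n$ there are a metric on $\Sp^{n+1}$ with $|\tK-1|<\varepsilon$ and a closed embedded CMC $H$-hypersurface whose universal cover is strongly stable and has infinitely many ends.
\end{thm}

Without pinching, the mean curvature can be made small.

\begin{thm}[Th.~\ref{small}]\label{C}
There is a constant $C$ such that, for every sufficiently large $n$ and every $H\ge C/\sqrt n$, some metric on $\Sp^{n+1}$ with $\tK\ge1$ admits a complete strongly stable immersed CMC $H$-hypersurface with infinitely many ends.
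\end{thm}

Thus, for $\tK\ge1$ and $n$ large, the one-end theorem holds when $|H|\le4/n$ and fails when $|H|\ge C/\sqrt n$. We do not close this gap, and we do not determine the first dimension in which (1) fails. The metrics in Theorem \ref{B} are not round, so the question for the round sphere and Euclidean space is not decided here.

For $n=7$ we add the contracted Codazzi equation to the Bochner and stability inequalities, with a multiplier that changes sign from one end to the other. Its ambient curvature term is controlled by $\tK\ge0$. Divergence identities of this kind have been used in space forms in \cite{w,np}.

The examples are tubes around the connected sum of two copies of a compact arithmetic manifold $\Gamma\backslash X$, where $X$ is the symmetric space of $O(p,p)$. The bottom of the spectrum of $X$ has order $p^3$. We show that $\Gamma\backslash X$ nevertheless embeds in dimension $n\approx p^{5/2}$ with curvature and reach controlled independently of $p$. The potential of the Jacobi operator of a tube is only of order $n$. Gaining stability from the spectrum of a covering is also the mechanism of \cite{gmm}, and stable tubes in hyperbolic space appear in \cite{w}. Our embedding uses periodized Gaussians, as was done for flat tori in \cite{hr}, followed by a random projection, as in \cite{bw}.

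Section 1 contains the definitions and the harmonic function we need. Theorem \ref{A} is proved in Section 2. The embedding is constructed in Section 3, and Theorems \ref{B} and \ref{C} are proved in Section 4.

\section{Preliminaries}

Let $M^n$ be a connected complete two-sided CMC hypersurface immersed in $N^{n+1}$, with unit normal $\nu$, shape operator $A$ and $h=\tr A=nH\ge0$. Put $P_\nu=\tRic(\nu,\nu)$ and
\[
I(\varphi)=\int_M|\nabla\varphi|^2-(|A|^2+P_\nu)\varphi^2 .
\]
We call $M$ {\it strongly stable} if $I(\varphi)\ge0$ for all compactly supported Lipschitz $\varphi$, and {\it weakly stable} if this holds whenever $\int_M\varphi=0$.

The manifold $N$ has {\it bounded geometry} if $\tK$ is bounded above and the injectivity radius has a positive lower bound. In that case every end of $M$ has infinite volume \cite[Proposition 2.1]{ccz}. This is our only use of bounded geometry.

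The next lemma uses the construction of Li and Tam \cite{lt}, and an observation from the proof of \cite[Theorem 3.1]{ccz}.

\begin{lem}\label{harm}
Suppose that $\tK\ge0$, that $M$ is weakly stable with $\inf(|A|^2+P_\nu)>0$, and that $M$ has two ends of infinite volume. Then $M$ is strongly stable. Moreover, there is a nonconstant harmonic function $f:M\to(-1,1)$ such that $G=|\nabla f|$ and $g=G/(1-f^2)$ satisfy
\begin{equation}\label{int}
\int_MG^\beta\le\int_M(1-f^2)^\beta(1+g^2)<\infty\qquad(1<\beta\le2).
\end{equation}
\end{lem}

\begin{proof}
Every two-dimensional space of test functions contains a nonzero function with integral zero. So two disjointly supported functions cannot both have $I<0$, and $M$ is strongly stable outside a compact set $\mathcal K$. In particular
\begin{equation}\label{ext}
\int\varphi^2\le C\int|\nabla\varphi|^2\qquad\text{for $\varphi$ compactly supported in }M\setminus\mathcal K .
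\end{equation}
We may assume that $M\setminus \mathcal K$ has components $E_1,E_2$ of infinite volume.

Take a smooth exhaustion $\Omega_i\supset\mathcal K$. Let $f_i$ be harmonic in $\Omega_i$, equal to $1$ on $E_1\setminus\Omega_i$ and to $-1$ on the rest of $M\setminus\Omega_i$. The Dirichlet integrals $\mathcal D_i$ are nonincreasing, and a subsequence converges to a harmonic function $f$. Applying \eqref{ext} to $1\mp f_i$, multiplied by a fixed cutoff near $\mathcal K$, gives $1-f\in L^2(E_1)$ and $1+f\in L^2(E_2)$. Hence $f$ is nonconstant and $|f|<1$.

The flux of $f_i$ through a regular level set is $\mathcal D_i/2$. By the coarea formula,
\[
\int_{\Omega_i}(1-f_i^2)^{\beta-2}|\nabla f_i|^2=\frac{\mathcal D_i}2\int_{-1}^1(1-t^2)^{\beta-2}dt
\]
is bounded. By \eqref{ext}, so is $\int(1-f_i^2)^\beta$. Fatou's lemma gives \eqref{int}.

Since $\int_{B_r}G^2\le\int_{\partial B_r}G$ for almost every geodesic ball $B_r$ with a fixed center, we have $\int_MG=\infty$. The Gauss equation gives $\Ric\ge-(1+\frac1{2n})|A|^2-C$. So the Bochner formula and the refined Kato inequality give
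\[
G\Delta G\ge\tfrac1{n-1}|\nabla G|^2-(1+\tfrac1{2n})|A|^2G^2-CG^2 .
\]
Multiply by $\eta^2$, where $\eta$ is a cutoff supported in $M\setminus \mathcal K$, and use $I(\eta G)\ge0$. We obtain $\int|\nabla(\eta G)|^2\le C\int G^2(1+|\nabla\eta|^2)$.

Given a test function $\varphi$, we can therefore choose cutoffs $\eta_j$ vanishing near its support, with $I(\eta_jG)\le C$ and $\int\eta_jG\to\infty$. Weak stability applied to $\varphi-t_j\eta_jG$, with $t_j=\int\varphi/\int\eta_jG$, gives $I(\varphi)\ge-Ct_j^2\to0$.
\end{proof}

\section{Uniqueness of ends}

We keep the hypotheses and notation of Lemma \ref{harm}. On $\{G>0\}$ put $e=\nabla f/G$. In the splitting $TM=\R e\oplus e^\perp$ write
\[
\frac{\nabla^2f}{G}=\begin{pmatrix}-x&\omega\\ \omega&U\end{pmatrix},\qquad
A=\begin{pmatrix}h-y&\alpha\\ \alpha&V\end{pmatrix},\qquad \tr U=x,\quad \tr V=y.
\]
Let $U^\circ,V^\circ$ be the trace-free parts. Then $\nabla\log G=-xe+\omega$ and
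\[
|A|^2=(y-h)^2+\frac{y^2}{n-1}+2|\alpha|^2+|V^\circ|^2 .
\]

For an orthonormal basis $e_i$ of $e^\perp$ put $P_e=\sum_i\tK(e,e_i)$, and let $\mathcal R=(\dv A)(e)$. The Gauss and Codazzi equations give
\begin{equation}\label{gc}
\Ric(e,e)=P_e-y(y-h)-|\alpha|^2,\qquad \mathcal R^2=\tRic(\nu,e)^2\le P_eP_\nu .
\end{equation}
For the last inequality, observe that each form $\langle\tilde R(\cdot,e_i)e_i,\cdot\rangle$ is positive semidefinite. We apply Cauchy--Schwarz to their sum, whose values on $(\nu,e)$, $(e,e)$ and $(\nu,\nu)$ are $\tRic(\nu,e)$, $P_e$ and at most $P_\nu$.

Fix $\beta\in(1,2)$ and put $\mathcal N=h\,\mathrm{Id}-A$. The Bochner formula reads $\Delta\log G=|U|^2-x^2+\Ric(e,e)$. Using also $\nabla_ee=\omega$ and $\nabla_{e_i}e=Ue_i$, we find
\begin{align*}
G^{-\beta}\dv(G^\beta\nabla\log G)&=(\beta-\tfrac{n-2}{n-1})x^2+\beta|\omega|^2+|U^\circ|^2+\Ric(e,e),\\
G^{-\beta}\dv(fG^\beta\mathcal Ne)&=Gy-fx\big((\beta+\tfrac1{n-1})y-h\big)\\
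&\qquad-f\big((\beta+1)\langle\alpha,\omega\rangle+\langle U^\circ,V^\circ\rangle+\mathcal R\big),\\
G^{-\beta}\dv(fG^\beta e)&=G-(\beta-1)fx,\\
G^{-\beta}\dv(fgG^\beta e)&=(1+f^2)g^2-\beta fgx .
\end{align*}
For constants $\theta,\mu,\lambda\ge0$ and $y_1\in\R$ define
\begin{gather*}
Z=G^\beta\big(-\theta\nabla\log G+\mu f(\mathcal N-y_1)e-\lambda fg\,e\big),\\
\mathcal Q=\tfrac{\beta^2}4|\nabla\log G|^2-|A|^2-P_\nu+G^{-\beta}\dv Z .
\end{gather*}
Then $\mathcal Q=\mathcal Q_0-\mathcal Q_1$, where
\begin{align*}
\mathcal Q_0={}&-\big(\theta(\beta-\tfrac{n-2}{n-1})-\tfrac{\beta^2}4\big)x^2+\theta y(y-h)-(y-h)^2-\tfrac{y^2}{n-1}\\
&+\mu\Big(G(y-y_1)-fx\big((\beta+\tfrac1{n-1})y-h-(\beta-1)y_1\big)\Big)\\
&-\lambda(1+f^2)g^2+\lambda\beta fgx,\\
\mathcal Q_1={}&(\theta\beta-\tfrac{\beta^2}4)|\omega|^2+(2-\theta)|\alpha|^2+\theta|U^\circ|^2+|V^\circ|^2+\theta P_e+P_\nu\\
&+\mu f\big((\beta+1)\langle\alpha,\omega\rangle+\langle U^\circ,V^\circ\rangle+\mathcal R\big).
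\end{align*}

\begin{lem}\label{basic}
Let $\mathcal S=|\nabla\log G|^2+|A|^2+\lambda g^2+1$. Suppose that $\mathcal Q\le W-c\,\mathcal S$ on $\{G>0\}$, where $c>0$ is a constant and $W$ is a function bounded above. Then $\int_{\{G>0\}}G^\beta W\ge0$.
\end{lem}

\begin{proof}
Let $\eta\ge0$ have compact support in $\{G>0\}$. Add $\int\dv(\eta^2Z)=0$ to $I(\eta G^{\beta/2})\ge0$. Since $|Z|\le CG^\beta\sqrt{\mathcal S}$, the terms linear in $\nabla\eta$ are absorbed by $c\,\mathcal S$. Thus
\begin{equation}\label{cut}
\int\eta^2G^\beta W\ge-C\int G^\beta|\nabla\eta|^2 .
\end{equation}

Locally $\frac12\Delta G^2\ge|\nabla G|^2-CG^2$. Multiply this by $\zeta^2(G^2+\delta)^{\beta/2-1}$, with $\zeta$ a cutoff, and integrate by parts. This bounds $(\beta-1)\int\zeta^2(G^2+\delta)^{\beta/2-1}|\nabla G|^2$ independently of $\delta$. So $G^{\beta-2}|\nabla G|^2$ is locally integrable.

Now take $\eta=\eta_r\min\{1,(G/\delta-1)_+\}$, where $\eta_r$ is a cutoff equal to $1$ on $B_r$ with $|\nabla\eta_r|\le1/r$. Let $\delta\to0$ and then $r\to\infty$. The right side of \eqref{cut} tends to zero, by the local integrability just proved and by \eqref{int}. Fatou's lemma finishes the proof.
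\end{proof}

\begin{thm}\label{one}
Let $N^{n+1}$, $n\ge3$, be a Riemannian manifold with $\tK\ge0$, and let $M$ be a complete two-sided weakly stable CMC $H$-hypersurface immersed in $N$. In each of the cases (1)--(3) of Theorem \ref{A}, $M$ has at most one end of infinite volume. In particular, Theorem \ref{A} holds.
\end{thm}

\begin{proof}
Suppose that there are two such ends. In all three cases Lemma \ref{harm} applies.

\medskip
{\it Cases (2) and (3).} Take $\mu=\lambda=0$ and $\beta=2\theta$, with $\theta<1$ slightly larger than $\frac{n-2}{n-1}$. The coefficient of $x^2$ in $\mathcal Q_0$ is negative. As $\theta\to\frac{n-2}{n-1}$, the maximum of the concave quadratic polynomial in $y$ tends to
\[
\frac{n^2-8n+8}{8(n-1)}\,n^2H^2 .
\]
In case (2) we have $\theta P_e+P_\nu\ge2(n-1)\tau$. In case (3) we have $P_e\ge\tau-P_\nu$, and so $\theta P_e+P_\nu\ge\tau$. In both cases Lemma \ref{basic} applies with $W$ a negative constant. This is impossible because $f$ is nonconstant.

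\medskip
{\it Case (1).} By Lemma \ref{harm}, $M$ is strongly stable. Taking the product of $M$ and $N$ with a flat torus, we may assume that $n=7$. After scaling, $h=1$. Choose
\[
\beta=\tfrac53,\qquad\theta=\tfrac{17}{20},\qquad\mu=\tfrac1{15},\qquad\lambda=\tfrac1{200},\qquad y_1=\tfrac{531}{152},
\]
and put $z=y-\frac{69}{38}$ and $z_-=\max\{-z,0\}$. By \eqref{gc} and $|f|<1$, we have $\mathcal Q_1\ge c(|\omega|^2+|\alpha|^2+|V^\circ|^2)$ for some $c>0$. Also
\begin{align*}
\mathcal Q_0={}&\tfrac{67}{1520}-\tfrac{1}{72}x^2-\tfrac{19}{60}z^2+(1-f^2)g\big(\tfrac1{15}z-\tfrac{17}{152}\big)\\
&-\tfrac1{200}(1+f^2)g^2+fx\,\Xi,\qquad\qquad \Xi=\tfrac1{120}g-\tfrac{11}{90}z .
\end{align*}
Since $fx\Xi\le\frac1{73}x^2+\frac{73}4f^2\Xi^2$ and $\frac{17}{152}>\frac19$, it follows that
\[
\mathcal Q_0\le\tfrac{67}{1520}-cx^2-(1-f^2)\big(\tfrac19g+J_0\big)-f^2J_1,
\]
where
\[
J_0=\tfrac{19}{60}z^2-\tfrac1{15}gz+\tfrac1{200}g^2,\qquad J_1=\tfrac{19}{60}z^2+\tfrac1{100}g^2-\tfrac{73}4\Xi^2 .
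\]
The form $J_0$ is positive definite and $g\ge0$, so $J_0\ge\frac3{10}z_-^2+c(z^2+g^2)$. The form $J_1$ is positive definite by Cauchy--Schwarz, because
\[
\tfrac{73}4\big(\tfrac1{144}+\tfrac{121}{8100}\cdot\tfrac{60}{19}\big)<0.99 .
\]
As $\frac{67}{1520}<\frac2{45}$, Lemma \ref{basic} gives
\begin{equation}\label{first}
\int(1-f^2)^{5/3}g^{5/3}\Big(\tfrac2{45}-(1-f^2)\big(\tfrac19g+\tfrac3{10}z_-^2\big)\Big)\ge0 .
\end{equation}

Next we use $(1-f^2)^{5/6}$ as a test function in the stability inequality, and add four times the integral of
\[
\dv\big(f(1-f^2)^{2/3}\nabla f\big)=(1-f^2)^{5/3}g^2\big(1-\tfrac73f^2\big).
\]
The cutoffs at infinity are justified by \eqref{int}. We get
\begin{equation}\label{second}
\int_M(1-f^2)^{5/3}\Big(4(1-f^2)g^2-\tfrac{23}9f^2g^2-|A|^2\Big)\ge0 .
\end{equation}
Add $\frac1{55}$ times \eqref{second} to \eqref{first}. The integrand is nonpositive on $\{G=0\}$, so
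\begin{equation}\label{sum}
\int_{\{G>0\}}G^{5/3}\big((1-f^2)W_0+f^2W_1\big)\le0,
\end{equation}
where
\begin{align*}
W_0&=\tfrac19g+\tfrac3{10}z_-^2-\tfrac2{45}+\tfrac1{55}\big(|A|^2g^{-5/3}-4g^{1/3}\big),\\
W_1&=-\tfrac2{45}+\tfrac1{55}\big(|A|^2g^{-5/3}+\tfrac{23}9g^{1/3}\big).
\end{align*}
We show that both functions are positive, which contradicts \eqref{sum}.

Since $|A|^2\ge\frac17$, the weighted arithmetic--geometric mean inequality gives
\[
\big(|A|^2g^{-5/3}+\tfrac{23}9g^{1/3}\big)^6\ge\tfrac67\big(\tfrac{46}{15}\big)^5>232>\big(\tfrac{22}9\big)^6 .
\]
Hence $W_1>0$.

The function $((y-1)^2+y^2/6)^{1/2}$ is a lower bound for $|A|$. It is $\sqrt{7/6}$-Lipschitz, and exceeds $\sqrt{6/5}$ when $z\ge0$. By Cauchy--Schwarz,
\[
\tfrac65\le\big(|A|+\sqrt{7/6}\,z_-\big)^2\le\Big(\frac{|A|^2}{55g^{5/3}}+\tfrac3{10}z_-^2\Big)\big(55g^{5/3}+\tfrac{35}9\big).
\]
Using $g^{5/3}\le(2g^2+g)/3$ and $g^{1/3}\le(g+2)/3$, we obtain
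\[
W_0\ge\frac{18}{5(110g^2+55g+12)}-\frac{46-43g}{495}.
\]
Finally, $g(g-\frac35)^2\ge0$ gives
\begin{align*}
(46-43g)(110g^2+55g+12)&=552+2014g+2695g^2-4730g^3\\
&\le552+3717g-2981g^2<1712<18\cdot99 .
\end{align*}
Hence $W_0>0$.
\end{proof}

\section{Embeddings of arithmetic manifolds}

From now on $n\to\infty$, and
\[
p=\lfloor n^{2/5}\rfloor,\qquad k=p^2,\qquad d=4p .
\]
The letters $c,C,C_j$ denote positive constants independent of $n$, and $o(1)$ denotes a quantity which tends to zero uniformly.

A family of smooth maps is called {\it tame} if, for each $j\ge0$, its $j$-th derivative has norm at most $C_j$ as a multilinear map. Operator-valued maps are measured in the operator norm. On the unit sphere we use covariant derivatives, and on other manifolds the charts specified below.

Tameness is preserved by products, compositions, inversion of uniformly invertible operators, and the implicit function theorem, because the relevant estimates hold in Banach spaces. The trace of a tame $k\times k$ matrix is $k$ times a tame function. The same is true of $\log\det$ of a tame uniformly positive definite matrix.

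Let $X=O(p,p)/(O(p)\times O(p))$. It is a symmetric space of dimension $k$ and nonpositive curvature. We realize it as the set of majorants of a quadratic form of signature $(p,p)$. Fix $x\in X$ and an $x$-orthonormal basis in which the form is $\mathrm{diag}(\mathrm{Id},-\mathrm{Id})$. The points of $X$ are then the inner products $e^S$, where $S$ belongs to the space $\fp$ of symmetric matrices anticommuting with $\mathrm{diag}(\mathrm{Id},-\mathrm{Id})$. In particular $\tr S=0$.

We normalize the metric by $|S|^2=\tr S^2$. The map $S\mapsto e^S$ is the normal chart at $x$, and the metric is tame in this chart for $|S|\le1$.

The Busemann function of a ray with unit direction in the Cartan subspace is smooth, and its Hessian has the positive root values as its nonzero eigenvalues (see \cite{e}). Take the direction $S$ whose off-diagonal blocks are $\mathrm{Id}/\sqrt{2p}$. There are $p(p-1)/2$ such eigenvalues, each equal to $1/\sqrt{2p}$. So we have a function $b$ on $X$ with
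\begin{equation}\label{bus}
|\nabla b|=1,\qquad\Delta b=\frac{p(p-1)}{\sqrt{8p}}\ge\frac{p^{3/2}}3 .
\end{equation}

\begin{prop}\label{emb}
For large $n$ there are a closed manifold $Y=\Gamma\backslash X$ with injectivity radius at least $1$, a $\frac1{100}$-dense finite set in $Y$, and a map $\iota:Y\to\R^n$ with the following properties. The map $\iota$ is tame in the normal charts of radius $\frac1{25}$ centered on the finite set, $|\iota|\le3$, and
\begin{equation}\label{sep}
|\iota(x)-\iota(y)|\ge c\min\{\dist_Y(x,y),1\}.
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: the lattice.} We use the classical construction of cocompact groups over $\mathcal O=\mathbb Z[\sqrt2]$ (cf.\ \cite{bo}). On $L=\mathcal O^{2p}$, a free abelian group of rank $d$, consider
\[
\fb(v,w)=\sum_{i\le p}v_iw_i-\sqrt2\sum_{i>p}v_iw_i\in\mathcal O ,
\]
and let $\fb'$ be its Galois conjugate. The two real embeddings split $L\otimes\R=V_1\oplus V_2$. The form $\fb$ has signature $(p,p)$ on $V_1$, and $\fb'$ is positive definite on $V_2$.

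A point $x\in X$ defines a Euclidean norm $|\cdot|_x$ on $L\otimes\R$, namely the orthogonal sum of the majorant $x$ and $\fb'$. We extend $S\in\fp$ by zero on $V_2$. Both $|\fb(v,w)|$ and $|\fb'(v,w)|$ are at most $|v|_x|w|_x$.

A nonzero element of $q\mathcal O$, $q\in\mathbb N$, has a conjugate of absolute value at least $q$. Since $\fb'$ is definite, $|v|_x\ge1$ for $v\in L\setminus\{0\}$. The form $\fb+\fb'$ is represented by an $x$-isometry, and the dual of $L$ for this form lies in $\frac14L$. So nonzero vectors of the Euclidean dual lattice have length at least $\frac14$.

Banaszczyk's theorem \cite{ba} says that the covering radius of a lattice of rank $d$, times the minimum of its dual, is at most $d/2$. Thus every vector is within $2d$ of $L$.

Choose $w_1,\dots,w_d\in L$ within $2d$ of $d^3$ times an $x$-orthonormal basis. They are linearly independent. So $L$ has a basis $e_1,\dots,e_d$ consisting of combinations of the $w_j$ with coefficients in $[-1,1]$, and $|e_i|_x\le d^5$. We call $(w_i,e_i)$ a {\it frame} at $x$.

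Put
\[
s=d^{10},\qquad R=d^{11},\qquad q=d^{25}.
\]
Let $\Gamma$ be the group of automorphisms of $L$ which preserve $\fb$ and induce the identity on $L/qL$. Preserving $\fb$ forces $\mathcal O$-linearity, so $\Gamma$ acts isometrically on $X$. If $\dist(x,\gamma x)\le2$, then $\gamma e_i-e_i\in qL$ has length less than $q$, and $\gamma=1$. Hence $Y=\Gamma\backslash X$ is a complete manifold with injectivity radius at least $1$.

\medskip
{\it Step 2: the size of $Y$.} Label $x$ by the values of $\fb$ on all pairs of vectors of a frame, and by the residues of the $e_i$ modulo $qL$. There are at most $d^{Cd^2}$ labels.

Suppose that $x$ and $y$ have the same label. The linear map $\gamma$ taking the basis $e_i$ at $x$ to the corresponding basis at $y$ belongs to $\Gamma$. As $\fb$ is nondegenerate, $\gamma$ also takes the $w_i$ to the corresponding vectors at $y$. The vectors $w_i/d^3$ are then within $2d^{-2}$ of an orthonormal basis, both for $x$ and for the pullback $\gamma^*y$. So $\dist(x,\gamma^*y)\le Cd^{-3/2}$.

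Consequently $Y$ is compact and has a $\frac1{100}$-dense set with at most $d^{Cd^2}$ points.

\medskip
{\it Step 3: theta functions.} Let $\kappa^2=s^{-d}\operatorname{covol}(L)\le1$, which does not depend on $x$. Define
\[
u_x(v)=\kappa\, e^{-\pi|v|_x^2/2s^2},\qquad \Theta(x)(a)=\sum_{v\in a}u_x(v)\quad(a\in L/qL).
\]
This gives a map $\Theta:Y\to\ell^2(L/qL)$.

A lattice with minimum at least $\delta$ has at most $(2j+1)^d$ points in the ball of radius $j\delta$. Applying this to $L$ gives
\begin{equation}\label{tail}
\sum_{|v|_x>R}e^{-|v|_x^2/s^2}=o(1).
\end{equation}
Applying it to the dual lattice in the Poisson summation formula gives
\begin{equation}\label{poisson}
\kappa^2\sum_{v\in L}e^{-\pi Q(v+t)/s^2}=(1+o(1))(\det\nolimits_xQ)^{-1/2},
\end{equation}
for every vector $t$ and every quadratic form $Q$ with $d^{-4}|\cdot|_x^2\le Q\le d^4|\cdot|_x^2$.

The ball $|v|_x\le d^2R$ injects into $L/qL$. If $y=e^S$ in the chart at $x$ and $\|e^{\pm S}\|\le d^4$, then \eqref{tail} and \eqref{poisson} give
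\begin{equation}\label{ker}
\langle\Theta(x),\Theta(y)\rangle=\langle u_x,u_y\rangle+o(1)=\big(\det\cosh(S/2)\big)^{-1/2}+o(1).
\end{equation}
In particular $|\Theta|=1+o(1)$.

In each normal chart, $\Theta$ extends holomorphically to the complex ball $|S|\le\frac1{10}$. There the modulus of each term is the Gaussian of the form $Q=\operatorname{Re}e^S$. Since $\tr S=0$, we have $|\log\det Q|\le C$. By \eqref{tail} and \eqref{poisson} the extension is bounded by $C$. The Cauchy estimates show that $\Theta$ is tame for $|S|\le\frac1{20}$.

\medskip
{\it Step 4: separation.} We claim that
\begin{equation}\label{add}
|\Theta(x)-\Theta(y)|\ge c\min\{\dist_Y(x,y),1\}-o(1).
\end{equation}
We may assume that the left side is at most $\frac1{10}$.

Call $v\in L$ {\it short} if $|v|_x\le s/10$, and let $\tau_v$ be translation by $v$ on $\ell^2(L/qL)$. By positivity and \eqref{poisson}, a short vector satisfies
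\[
\langle\tau_v\Theta(x),\Theta(x)\rangle\ge e^{-\pi|v|_x^2/4s^2}-o(1)\ge0.9 .
\]
Hence $\langle\tau_v\Theta(y),\Theta(y)\rangle\ge\frac12$. By \eqref{tail} at $y$, there is $v^*\equiv v$ modulo $qL$ with $|v^*|_y\le2R$.

For short $v$ and $w$, the number $\fb(v^*,w^*)-\fb(v,w)$ lies in $q\mathcal O$ and has both conjugates smaller than $q$ in absolute value. So it vanishes. The linear map $\gamma:e_i\mapsto e_i^*$ therefore preserves $\fb$. It has determinant $\pm1$, and so it belongs to $\Gamma$. By nondegeneracy, $\gamma v=v^*$ for every short $v$.

Let $\|\gamma\|$ be the operator norm from $|\cdot|_x$ to $|\cdot|_y$. Every vector of length $s/20$ is within $2d$ of a short vector. Thus $\|\gamma\|s/20\le2R+2d\|\gamma\|$, which gives $\|\gamma\|\le d^2$.

The eigenvalues of elements of $\fp$ are symmetric about zero, so $\gamma^*y=e^S$ with $\|e^{\pm S}\|\le d^4$. Now \eqref{add} follows from \eqref{ker}, because $\det\cosh(S/2)\ge1+|S|^2/8$ and $|S|\ge\dist_Y(x,y)$.

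\medskip
{\it Step 5: lowering the dimension.} Let $T_0$ be the set of differences $\Theta(x)-\Theta(y)$. For $j\ge1$ let $T_j$ be the set of values of $D^j\Theta$ on unit vectors, in the charts of radius $\frac1{25}$ centered on the finite set of Step 2. By tameness, $T_j$ is bounded by $C_j$. For $0<\delta<1$ it can be covered by $d^{Cd^2}(C_j/\delta)^{2(j+1)k}$ balls of radius $\delta$.

Let $\Pi:\ell^2(L/qL)\to\R^n$ have independent centered Gaussian entries of variance $1/n$. The matrix deviation inequality and Dudley's inequality \cite[Theorems 9.1.1 and 8.1.3]{v} state that, for a bounded set $T$ with covering numbers $\mathsf N(T,\delta)$,
\[
\mathbb E\sup_{t\in T}\big||\Pi t|-|t|\big|\le\frac C{\sqrt n}\Big(\sup_{t\in T}|t|+\int_0^\infty\sqrt{\log\mathsf N(T,\delta)}\,d\delta\Big).
\]
For $T=T_j$ the right side is at most $C_j\,d\sqrt{(\log d)/n}$, which tends to zero. By Markov's inequality, there is one $\Pi$ for which every one of these suprema is at most $2^{j+2}$ times its bound.

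Put $\iota=\Pi(\Theta-\Theta(x_0))$ for some $x_0\in Y$. This map is tame, is bounded by $3$, and satisfies \eqref{add}. Apply \eqref{add} to two points at a small fixed distance in a chart, and compare with Taylor's formula. This gives $|d\iota(v)|\ge c|v|$. Taylor's formula then gives \eqref{sep} below a fixed distance, and \eqref{add} gives it above that distance.
\end{proof}

\section{Hypersurfaces with infinitely many ends}

Put
\[
m=n-k,\qquad\ell=n^{-1/100},\qquad\Lambda=\log n,\qquad D=\sqrt{\Lambda n}.
\]
Then $k/n\le\ell^{20}$, $D=o(k\ell)$ and $D=o(p^{3/2})$.

We first join two copies of $Y$ by a neck. Let $a=\frac1{200}$. Fix, independently of $n$, a smooth unit speed plane curve $(\varrho(\sigma),t(\sigma))$ such that:
\begin{itemize}
\item $\varrho$ is even, $\varrho(0)=a$, $\varrho''(0)>0$, and $\varrho'>0$ for $\sigma>0$;
\item $t$ is odd and nondecreasing, and is constant for $\sigma\ge a$.
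\end{itemize}
Let $x_0$ be the center of one of our charts. Define $B\subset Y\times\R$ as the union of the neck
\[
\{(\exp_{x_0}(\varrho(\sigma)\omega),t(\sigma)):\ |\omega|=1,\ |\sigma|\le4a\}
\]
and the two sheets $\big(Y\setminus B_{x_0}(\varrho(4a))\big)\times\{\pm t(a)\}$. We give $B$ the induced metric.

The universal cover $\tilde B$ is a tree of copies of $X$, each with infinitely many balls removed, joined along the necks. Each neck separates $\tilde B$ into two unbounded parts. So $\tilde B$ has infinitely many ends.

Fix a smooth even function $\chi_0$, nondecreasing on $[0,\infty)$, with $\chi_0(t)=t^2$ for $|t|\le\frac12$ and $\chi_0$ constant for $|t|\ge1$. Define on $B$
\[
\psi=n\Lambda\ell^2\chi_0(\sigma/\ell),
\]
extended by a constant outside the neck.

\begin{lem}\label{gap}
For large $n$, every compactly supported Lipschitz function $\Phi$ on $\tilde B$ satisfies
\[
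\int|\nabla\Phi|^2e^\psi\ge\frac{\Lambda n}{16}\int\Phi^2e^\psi .
\]
\end{lem}

\begin{proof}
Let $\zeta(\sigma)$ be odd, equal to $\min\{D\sigma,1\}$ on $[0,2a]$, and decreasing linearly to $0$ on $[2a,3a]$. Let $\eta$ vanish for $|\sigma|\le a$, increase linearly to $1$ at $|\sigma|=2a$, and equal $1$ on the rest of $\tilde B$. Consider
\[
Z=\zeta\,\partial_\sigma+\eta\nabla b,
\]
where $b$ is the function \eqref{bus} on each copy of $X$. This vector field is Lipschitz and $|Z|\le2$.

By the Gauss lemma and Laplacian comparison, $\dv\partial_\sigma\ge(k-1)\varrho'/\varrho$ for $\sigma\ge0$, and symmetrically for $\sigma\le0$. Hence $e^{-\psi}\dv(e^\psi Z)$ is bounded below by
\[
\begin{array}{ll}
\zeta'=D&\text{where }|\sigma|<1/D,\\
|\psi'|=2D^2|\sigma|\ge2D&\text{where }1/D<|\sigma|<\ell/2,\\
ck\ell-C&\text{where }\ell/2<|\sigma|<2a,\\
p^{3/2}/3-C&\text{almost everywhere else.}
\end{array}
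\]
All of these are at least $D$. Integration by parts gives $D\int\Phi^2e^\psi\le4\int|\Phi||\nabla\Phi|e^\psi$, and Cauchy--Schwarz gives the lemma.
\end{proof}

We embed $B$ in the unit sphere $(\Sp^{n+1},g_0)$ by composing $(\iota,\mathrm{id}):Y\times\R\to\R^{n+1}$ with the map $w\mapsto(1,w)/\sqrt{1+|w|^2}$. In the chart at $x_0$, the neck is a rotation hypersurface with a fixed profile. So $B$ is covered by charts of a fixed radius in which its metric and its embedding are tame, and the embedding satisfies an inequality of the form \eqref{sep}.

It follows that there is $r_0\in(0,\frac1{100})$, independent of $n$, such that the nearest point projection $\pi$ onto $B$ is well defined and tame on the $4r_0$-neighborhood of $B$. Indeed, all nearest points to a given point $w$ lie in one small ball of a chart. On this ball the Hessian of $\langle w,\cdot\rangle$ is uniformly negative definite, and the implicit function theorem applies. Decreasing $r_0$, we also have $c\le d\pi\,d\pi^*\le C$.

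Put $H_0=\cot r_0$. Fix $H=\cot r\ge H_0$, and allow the constants to depend on $r$. On the shell $\Omega=\{r/2<\rho<2r\}$ the distance $\rho$ to $B$ is tame. Let $J=\det(d\pi\,d\pi^*)^{1/2}$, where $B$ carries the metric induced from $Y\times\R$. Then $k^{-1}\log J$ is tame.

The fibers of $\pi$ are totally geodesic balls of dimension $m+1$. If $d\xi$ is the round measure on the unit normal spheres, the coarea formula gives
\begin{equation}\label{coarea}
d\mathrm{vol}_{g_0}=J^{-1}\sin^m\!\rho\;d\rho\,d\xi\,d\mathrm{vol}_B,\qquad\Delta\rho=m\cot\rho-\partial_\rho\log J .
\end{equation}

We now choose the radius of the tube so that its area element carries the weight $e^\psi$. Define on $\Omega$
\[
v=\frac{\log J+\psi\circ\pi}{m},\qquad z=\arcsin(e^v\sin r)-r,\qquad F=\rho-r-z,
\]
and let $M_0=\{F=0\}$.

Write $\T(\delta)$ for the class of functions or tensors on $\Omega$ whose $j$-th derivatives are bounded by $C_j\delta\ell^{-j}$ for all $j\ge0$. Then $v,z\in\T(\Lambda\ell^2)$. In particular $z$ and $|\nabla z|$ are $o(1)$. So $M_0$ is a closed embedded radial graph over the unit normal bundle of $B$. As $m\ge2$, its universal cover $M$ is an $\Sp^m$-bundle over $\tilde B$, and has infinitely many ends.

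\begin{lem}\label{tube}
For large $n$, the hypersurface $M_0\subset(\Sp^{n+1},g_0)$ satisfies $|A|^2\le Cn$, and
\begin{equation}\label{poinc}
\int_M|\nabla\varphi|^2\ge c\Lambda n\int_M\varphi^2
\end{equation}
for all compactly supported $\varphi$ on $M$. Moreover, there is a function $\mathcal E\in\T(n\Lambda^2\ell^2)$ on $\Omega$ such that $\tr A=nH+\mathcal E$ on $M_0$, with respect to $\nu=\nabla F/|\nabla F|$ and $A=\nabla\nu$.
\end{lem}

\begin{proof}
On $M_0$ we have $J^{-1}\sin^m\rho=e^{\psi}\sin^mr$. By \eqref{coarea}, its area element is
\[
\frac{|\nabla F|}{\partial_\rho F}\,J^{-1}\sin^m\!\rho\;d\xi\,d\mathrm{vol}_B=(1+o(1))\sin^m\!r\;e^\psi\,d\xi\,d\mathrm{vol}_B .
\]
Parallel transport in the normal bundle of $B$ preserves $d\xi$. It lifts unit speed curves of $B$ to curves of speed at most $C$ in $M_0$, since the shape operators of $B$ are bounded and $|\nabla z|=o(1)$. Therefore the function $\Phi=(\int\varphi^2d\xi)^{1/2}$ on $\tilde B$ satisfies $|\nabla\Phi|^2\le C\int|\nabla\varphi|^2d\xi$. Lemma \ref{gap} gives \eqref{poinc}.

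The form $\mathcal B=m^{-1}\nabla^2(\psi\circ\pi)$ belongs to $\T(\Lambda)$. It vanishes on $\ker d\pi\times\ker d\pi$, because $\psi\circ\pi$ is constant on totally geodesic fibers. So its rank is at most $2k$. Its trace is that of the $k\times k$ matrix $(d\pi\,d\pi^*)^{-1}d\pi\,\mathcal B\,d\pi^*$, and so lies in $\T(k\Lambda)$.

The Hessian of $F$ is the sum of a bounded multiple of $\mathcal B$ and a form of bounded operator norm. Hence $|A|^2\le Cn+Ck\Lambda^2\le Cn$.

Put $\delta=\Lambda^2\ell^2$. Since $\partial_\rho(\psi\circ\pi)=0$, we have $\partial_\rho z\in\T(k/n)$. Thus
\[
|\nabla F|^2-1=-2\partial_\rho z+|\nabla z|^2\in\T(\delta).
\]
Also $m^{-1}\Delta\log J\in\T(k)$. With the bound for $\tr\mathcal B$, this gives $\Delta z\in\T(k\Lambda)$. By \eqref{coarea}, $\Delta F-m\cot\rho\in\T(k\Lambda)\subset\T(n\delta)$. As $\nabla^2F\in\T(\Lambda)$, the function
\[
\mathcal H=\frac{\Delta F}{|\nabla F|}-\frac{\nabla^2F(\nabla F,\nabla F)}{|\nabla F|^3}
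\]
satisfies $\mathcal H-m\cot\rho\in\T(n\delta)$. Define
\[
\mathcal E=(\mathcal H-m\cot\rho)+m\big(\cot(r+z)-\cot r\big)-k\cot r .
\]
Each of the three terms is in $\T(n\delta)$. On $M_0$ we have $\mathcal H=\tr A$ and $\rho=r+z$, so $\mathcal E=\tr A-n\cot r$.
\end{proof}

The error $\mathcal E$ is small compared with $n$. A conformal change of the metric multiplies normal derivatives by $n$ in the trace of $A$, and this allows us to remove it.

\begin{thm}\label{many}
Given $H\ge H_0$ and $\varepsilon>0$, for large $n$ there is a metric $e^{2\phi}g_0$ on $\Sp^{n+1}$ with $|\tK-1|<\varepsilon$ in which $M_0$ has constant mean curvature $H$ and $M$ is strongly stable. In particular, Theorem \ref{B} holds.
\end{thm}

\begin{proof}
Fix a smooth function $\chi$ supported in $[-1,1]$ and equal to $1$ near $0$. Put
\[
\phi=-\frac{\mathcal E}{n|\nabla F|}\,F\chi(F/\ell).
\]
This function has compact support in $\Omega$. Since $F\chi(F/\ell)\in\T(\ell)$, we have $\phi\in\T(\Lambda^2\ell^3)$. Therefore
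\[
|\phi|+|\nabla\phi|+\|\nabla^2\phi\|\le C\Lambda^2\ell=o(1).
\]
On the plane of two $g_0$-orthonormal vectors $e_1,e_2$, the new sectional curvature is
\[
e^{-2\phi}\Big(1-\sum_{i=1}^2\big(\nabla^2\phi(e_i,e_i)-d\phi(e_i)^2\big)-|\nabla\phi|^2\Big)=1+o(1).
\]

On $M_0$ we have $\phi=0$ and $\partial_\nu\phi=-\mathcal E/n$. So the induced metric is unchanged, and the new shape operator is $A-(\mathcal E/n)\mathrm{Id}$. Its trace is $nH$. In the new metric, $|A|^2+\tRic(\nu,\nu)\le Cn$. Since $\Lambda\to\infty$, inequality \eqref{poinc} shows that $M$ is strongly stable for large $n$.
\end{proof}

Finally we fix one such example and add a sphere factor of large dimension.

\begin{thm}\label{small}
There are $n_0$ and $h_0>0$ such that, for every $P\ge2$, the sphere $\Sp^{n_0+P+1}$ has a metric with $\tK\ge1/(2P)$ which admits a complete strongly stable immersed hypersurface with $\tr A=h_0$ and infinitely many ends. In particular, Theorem \ref{C} holds.
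\end{thm}

\begin{proof}
Carry out the construction in a large dimension $n_0$ with $H=H_0$, and put $h_0=n_0H_0$. Let $u$ be the first coordinate function on $\Sp^{n_0+1}$. Then $u\ge\frac15$ on $\Omega$.

In the definition of $\phi$, replace $\mathcal E$ by $\mathcal E+\langle\nabla\log u,\nabla F\rangle/|\nabla F|$. The added term belongs to $\T(1)$, so all the estimates remain valid. In the metric $e^{2\phi}g_0$ we now have
\begin{equation}\label{wcmc}
\tr A+\partial_\nu\log u=h_0\qquad\text{on }M_0 .
\end{equation}

Choose a smooth function $W$ on $[0,1]$ with $W(u)=u$ near $0$, such that $uW'/W$ is nonincreasing and equals $1/P$ for $u\ge\frac1{10}$. Then $W''\le0$, $0<W'\le1$ and $W\le u$. On the round hemisphere $\{u>0\}$, the function $w=W(u)$ therefore satisfies
\[
\nabla^2w=W''du^2-uW'g_0\le-\frac wP\,g_0,\qquad1-|\nabla w|^2\ge u^2\ge w^2 .
\]
On the support of $\phi$, $w$ is a constant multiple of $u^{1/P}$. There $|\nabla w|\le\frac12$ and $|\nabla w|\le5w/P$. So, for large $n_0$ and all $P\ge2$, the metric $e^{2\phi}g_0$ satisfies
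\[
\tK\ge\tfrac12,\qquad-\frac{\nabla^2w}{w}\ge\frac1{2P},\qquad\frac{1-|\nabla w|^2}{w^2}\ge\tfrac12 .
\]
Hence the warped product $e^{2\phi}g_0+w^2g_{\Sp^P}$ on $\{u>0\}\times\Sp^P$ has sectional curvature at least $1/(2P)$. It is round near $u=0$, so it closes up to a smooth metric on $\Sp^{n_0+P+1}$.

Near $M_0$ we have $P\,d\log w=d\log u$. By \eqref{wcmc}, the hypersurface $M\times\Sp^P$ has $\tr A=h_0$. Its potential $|A|^2+\tRic(\nu,\nu)$ exceeds that of $M$ by
\[
P(\partial_\nu\log w)^2-P\,\frac{\nabla^2w(\nu,\nu)}{w}\le C,
\]
uniformly in $P$. Its area element is a constant times $u$ times the product area element, and $\frac15\le u\le1$. Applying \eqref{poinc} on each slice $M\times\{\mathrm{pt}\}$ shows that it is strongly stable once $n_0$ is large. It has infinitely many ends because $M$ does.

Put $n=n_0+P$ and divide the metric by $2P$. Then $\tK\ge1$ and
\[
H=\frac{h_0\sqrt{2P}}{n}\le\frac{\sqrt2\,h_0}{\sqrt n}.
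\]
Shrinking the metric further preserves $\tK\ge1$ and produces every larger value of $H$.
\end{proof}

\end{document}
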